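\documentclass[reprint,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Bell}{\mathcal{B}}

\begin{document}

\title{Excluding All Classical Target Models with Coincidence Time-Domain Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-domain interferometry (TDI) measures the intermediate scattering function of a quantum target, and an asymmetry of this function has been proposed as a test against classical models. That test fades at high temperature, and a classical target which reacts to the probe can fake it. Here, we remove both limitations by running TDI twice on the same target and counting two independent photons in coincidence. For every lattice target whose scattering function depends on time, in any state, the photons violate a Bell inequality, with a value approaching the quantum maximum $2\sqrt2$. No classical target can do so, whatever the backaction of the probe. If each site holds at most one particle, the error is bounded by local quantities, and two photons and four scattering times are the minimum for such a test. Multiply occupied sites are treated with herald photons. A far-field version covers all targets that show the original asymmetry. We illustrate the scheme with a damped particle in a double well whose scattering function is exactly classical.
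\end{abstract}

\maketitle

\textit{Introduction} ---
The motion of particles in matter is imprinted on scattered radiation through the intermediate scattering function (ISF)~\cite{VanHove},
\begin{equation}
S(\p,t,t')=\Tr\big[\mu\,\rho_\p^\dagger(t)\,\rho_\p(t')\big]\,.
\end{equation}
Here, $\mu$ is the state of the target, and $\rho_\p=\int d^3r\,e^{-i\p\cdot\mathbf r}\rho(\mathbf r)$ is a Fourier component of its particle density. We write $\av{\cdot}=\Tr[\mu\,\cdot\,]$ and set $\hbar=1$. In time-domain interferometry (TDI)~\cite{Baron}, a split unit lets a photon reach the target at either of two times, and an overlap unit brings the two pathways to interference. Castrignano and Evers showed that control of the relative phase gives access to the complex ISF of a quantum target~\cite{CE1}, undisturbed by measurement backaction~\cite{CE2}. They also pointed out that a real-valued classical density obeys
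\begin{equation}
\label{sym}
S(\p,t,t')=S(-\p,t,t')^*\,,
\end{equation}
so that a violation of this symmetry excludes such a description.

This test has two limitations. First, the asymmetry equals the commutator $\av{[\rho_\p^\dagger(t),\rho_\p(t')]}$. For thermal motion at frequency $\omega$ it is suppressed by $\tanh(\omega/2k_BT)$, and at infinite temperature it vanishes, however coherent the dynamics may be. Second, the commutator describes the response of the target to the probe~\cite{VanHove58}, and classical targets respond too. For a free particle of mass $M$, the entire asymmetry is a factor $e^{ip^2(t'-t)/2M}$, which is the recoil shift of a billiard-ball collision.

Other approaches solve parts of this problem. Leggett-Garg inequalities~\cite{LG} can be violated by any nontrivial Hamiltonian~\cite{KB}, and were recently linked to many-body entanglement~\cite{Abboud}. But they assume noninvasive measurements, even if the measurements are weak~\cite{WM}. Witnesses of quantum memory~\cite{GC,Beyer}, including device-independent ones~\cite{Santos}, avoid this assumption, and have been demonstrated with controlled qubits. An inaccessible object can also be shown to be nonclassical if it entangles two probes~\cite{Krisnanda}. Gut \textit{et al.} applied this reasoning to early and late light leaving an optomechanical cavity~\cite{Gut}, and we adopt it below. Finally, light scattered resonantly by two-level emitters violates Bell inequalities in Franson interferometers~\cite{Franson,Liu,Guan,Zeng}. These results on light concern particular systems. They leave open whether nonresonant scattering can establish that an arbitrary, uncontrolled many-body target moves quantum mechanically.

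Here, we show that it can, for every lattice target whose ISF depends on time. We first determine which experiments are unable to exclude classical targets. We then show that two successive TDI measurements yield a maximal Bell violation, with settings that depend neither on the strengths of hopping and interactions nor on the temperature. Next, we turn every violation of Eq.~(\ref{sym}) into a test which backaction cannot fake. We close with an exactly solvable example.

\textit{Properties of classical targets} ---
We call a target classical if, between the probe pulses, its state is a classical variable $\lambda$. Each pulse may undergo an arbitrary quantum operation selected by $\lambda$, including a measurement whose result changes $\lambda$. This is classical memory in the sense of Ref.~\cite{GC}. It allows for recoil, heating and hidden degrees of freedom. Any environment counts as part of the target.

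Many experiments cannot exclude this class. In the Supplemental Material (SM), we construct classical targets which reproduce all quantum predictions for
\begin{enumerate}
\item[(i)] weak scattering of one photon, with any number of scattering times and directions;
\item[(ii)] scattering off a lattice target at two times, for any state of the light and any coupling strength;
\item[(iii)] the same at three times, if the state at the first time commutes with all site occupations, as it does at infinite temperature.
\end{enumerate}
In particular, no analysis of ordinary TDI data is sufficient. A test that works in all states needs at least two photons and four times.

Consider therefore two independently prepared photons. Photon $A$ scatters at $t_1$ or $t_2$, and photon $B$ at $t_3$ or $t_4$, with $t_1<t_2<t_3<t_4$. Each then enters its own analyzer, with setting $\theta$ and outcome $o=\pm1$. We assume that an analyzer influences neither the target nor the other analyzer, and that its total detection probability is independent of its setting (fair sampling). If the target is classical at even one instant between $t_2$ and $t_3$, the coincidence rates have the form
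\begin{equation}
\label{fact}
P=\int d\lambda\,q(\lambda)\,I_A(o_A|\theta_A,\lambda)\,I_B(o_B|\theta_B,\lambda)\,,
\end{equation}
with $q,I_A,I_B\ge0$. All effects of photon $A$ on the target are contained in $\lambda$. The normalized correlations $E$ of the outcomes, for two settings on each side, then obey the Bell inequality~\cite{CHSH}
\begin{equation}
\label{chsh}
\Bell=E_{11}+E_{12}+E_{21}-E_{22}\le2\,.
\end{equation}
Equation~(\ref{chsh}) requires no model of the scattering and no calibration of the analyzers.

\textit{Quantum theory of coincidence TDI} ---
As in Ref.~\cite{CE1}, we consider short nonresonant pulses in the first Born approximation. Detecting a photon which scattered at time $t$ with momentum transfer $\p$ then applies the operator $\rho_\p(t)$ to the target. An overlap unit can superpose different times and directions, as well as a reference path that bypasses the target. Each of its output ports thus corresponds to a linear combination of the $\rho_\p(t)$ and the identity. For ports $A_a$ and $B_b$ of the two photons, the coincidence amplitude is the operator (see SM)
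\begin{equation}
\label{K}
K_{ab}=B_bA_a\,,
\end{equation}
and the coincidence rate is proportional to $P_{ab}=\av{K_{ab}^\dagger K_{ab}}$.

Let the target be a finite lattice with $\rho_\p=\sum_xe^{-i\p\cdot\mathbf r_x}n_x$. Its Hamiltonian $H$ is bounded and otherwise arbitrary, and may include internal states and an environment. We begin with sites that hold at most one particle. Superposing the directions of one Brillouin zone images a single site, with occupation $n$. Subtracting this light from the reference gives $\bar n=1-n$. We choose
\begin{equation}
t_1=-\tau,\quad t_2=0,\quad t_3=\delta,\quad t_4=\delta+\tau,
\end{equation}
and two ports for each photon,
\begin{align}
A_0&=n(t_2)\,,& A_1&=\eta\,[n(t_1)-n(t_2)]\,,\nonumber\\
B_0&=\bar n(t_3)\,,& B_1&=\eta\,[\bar n(t_4)-\bar n(t_3)]\,.
\label{ports}
\end{align}
Port 1 is the usual TDI output at relative phase $\pi$, with an attenuation $\eta$ that we set to 1 for now. Port 0 taps one of the two pulses. The two ports define a qubit with Pauli operators $X$ and $Z$, and the analyzer is a variable beam splitter between them. The overlap units and their time gates are fixed and precede the analyzers, so that this postselection does not depend on the settings.

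A coincidence means that the site was occupied when $A$ scattered and empty when $B$ scattered. Since $\bar nn=0$, the amplitude of each of the four pathways ($j=1,2$ and $k=3,4$) starts at first order in time,
\begin{equation}
\label{path}
\bar n(t_k)\,n(t_j)=-i(t_k-t_j)\,J+O(\tau^2)\,,
\end{equation}
where $J=\bar nHn$ and $\delta\le\tau$. All pathways apply the \emph{same} operator $J$ to the target. The target therefore keeps no record of the pathway, even if its state is completely mixed. To this order, the photons leave in the pure state
\begin{equation}
\label{state}
\delta\,\ket{00}+\tau\,\big(\ket{01}+\ket{10}\big)\,,
\end{equation}
which contains neither $H$ nor $\mu$. Its last two terms describe a particle that left the site during the second or the first TDI interval. The suppression of $\ket{00}$ plays the role that antibunching has for resonant emitters~\cite{Guan}.

We use the settings $Z,X$ for photon $A$, and $(\pm X-Z)/\sqrt2$ for photon $B$. Define
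\begin{equation}
\nu=\av{J^\dagger J}^{1/2}\,,\qquad \kappa=\big\|[H,[H,n]]\big\|\,.
\end{equation}
Our main result, proved in the SM, is that for every $H$ and $\mu$ with $\nu>0$, and all $\delta\le\tau/4$,
\begin{equation}
\label{main}
\Bell\ge2\sqrt2\left[1-\frac54\left(\frac{\delta^2}{\tau^2}+\frac{\kappa^2\tau^2}{\nu^2}\right)\right].
\end{equation}
Thus $\Bell$ approaches the quantum maximum $2\sqrt2$~\cite{Tsirelson} for $\delta\ll\tau\ll\nu/\kappa$. The choice $\tau=\nu/4\kappa$, $\delta=\tau/4$ already gives $\Bell>2.38$.

For bounded interactions of finite range, $\nu$ and $\kappa$ are local quantities, so that the violation survives in the thermodynamic limit. For example, take particles that hop with amplitude $h$ to $z$ neighbors, with arbitrary density-density interactions. At infinite temperature and mean filling $f$, one has $\nu^2=zh^2f(1-f)$.

The condition $\nu>0$ only excludes targets in which nothing moves. We have $\dot n=i(J-J^\dagger)$, and exchanging $n$ and $\bar n$ in Eq.~(\ref{ports}) replaces $J$ by $J^\dagger$. If both versions have $\nu=0$ for all sites and all choices of the time origin, then $\dot n_x(t)\mu=0$ for all $x$ and $t$. In that case the ISF is independent of both time arguments, and a static random arrangement of classical particles reproduces it. Hence \emph{every target with a time-dependent ISF violates Eq.~(\ref{chsh})}, at a suitable site and time. By (i)--(iii), no test with this property uses fewer photons or fewer scattering times.

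Short delays are needed only for the maximal value. In terms of the coherence $C=\av{K_{01}^\dagger K_{10}}$, define a visibility and a background,
\begin{equation}
V=\frac{2|C|}{P_{01}+P_{10}}\,,\qquad \epsilon=\frac{P_{00}+P_{11}}{P_{01}+P_{10}}\,.
\end{equation}
With adapted settings, Eq.~(\ref{chsh}) is violated whenever
\begin{equation}
\label{crit}
V^2>4\epsilon\,.
\end{equation}
This holds for any state of the two photons, and so also quantifies the tolerance to imperfections. For $\delta\to0$ we have $P_{00}\to0$. Attenuating port 1, a local filter as in Refs.~\cite{Popescu,Gisin}, then suppresses $\epsilon\propto\eta^2$ without changing $V$, and
\begin{equation}
\label{long}
\Bell\to2\sqrt{1+V^2}\,.
\end{equation}
If $\nu>0$, then $V>0$ for all delays $\tau$ except isolated values (see SM).

If a site can hold up to $m>1$ particles, we add $m$ herald photons before $t_1$ and $m$ after $t_4$. They select a transition between two definite occupations. We show in the SM that Eqs.~(\ref{path}) and (\ref{state}) carry over. Again, $\Bell\to2\sqrt2$ for every target with a time-dependent ISF.

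\textit{Bulk targets} ---
Without a lattice or without imaging, one can work in the far field at $\pm\p$. Let photon $A$ either take the reference path or scatter at $t_2$ with transfer $-\p$. Let photon $B$ either take the reference path or scatter at $t_3$ or $t_4$ with transfer $\p$. With calibrated analyzers, the coincidence fringes determine a $3\times3$ matrix $M$, which is positive semidefinite for every classical target (see SM). In quantum theory, its entries are values of the ISF, and positivity requires
\begin{equation}
\label{far}
\big|S(\p,t_3,t_4)-S(-\p,t_2,t_4)^*\big|^2\le S(\p,t_4,t_4)\,D\,,
\end{equation}
where
\begin{equation}
D=S(\p,t_3,t_3)+S(-\p,t_2,t_2)-2\,\mathrm{Re}\,S(-\p,t_2,t_3)\,.
\end{equation}
Let $t_3\to t_2$. The ISF is continuous in time and densities commute at equal times, so that $D\to0$. The left side of Eq.~(\ref{far}) tends to the squared asymmetry in Eq.~(\ref{sym}).

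Our second result is therefore that \emph{every quantum target which violates Eq.~(\ref{sym}) also violates Eq.~(\ref{far})} for a sufficiently short gap, and so excludes all classical targets. The entries must be taken from the coincidence experiment. By (i), inserting values from one-photon runs would not justify this conclusion.

\textit{Model} ---
We now return to the example of Ref.~\cite{CE1}, one particle in two wells at distance $\mathbf d$, with
\begin{equation}
H=-\frac\Omega2\big(\ket L\bra R+\ket R\bra L\big)\,.
\end{equation}
Here $n=\ket L\bra L$ and $\bar n=\ket R\bra R$. Both follow from two far-field directions with $\p\cdot\mathbf d=\pi$ and $2\pi$, so that no imaging is required. We take the completely mixed state $\mu=1/2$, for which Eq.~(\ref{sym}) holds exactly. For $\delta\to0$, $\eta=1$ and the fixed settings above, we find
\begin{equation}
\label{dw}
\Bell=2\sqrt2\;\frac{1-\sin^2(\Omega\tau/2)}{1+\sin^2(\Omega\tau/2)}\,,
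\end{equation}
which exceeds 2 for $0<\Omega\tau<0.85$.

Next, let collisions reset the particle to a random well at rate $\gamma$. The ISF becomes
\begin{equation}
\label{dwS}
S=\cos^2\frac{\p\cdot\mathbf d}2+e^{-\gamma\tau}\cos(\Omega\tau)\,\sin^2\frac{\p\cdot\mathbf d}2\,.
\end{equation}
For $\gamma\ge\Omega$, this is exactly the ISF of a classical particle that jumps between the wells and ignores the probe (see SM). No test based on the ISF alone can then succeed, and all Leggett-Garg inequalities for the two-time correlations of $n$ are satisfied. Such a memoryless bath is not described by a bounded Hamiltonian, so that Eq.~(\ref{main}) does not apply, but Eq.~(\ref{long}) does. The visibility is
\begin{equation}
\label{dwV}
V=\frac{e^{-2\gamma\tau}\sin^2(\Omega\tau)}{2\,[1-e^{-\gamma\tau}\cos(\Omega\tau)]}\,.
\end{equation}
Coincidence TDI thus excludes all classical targets at any finite damping, although the violation becomes small for $\gamma\gtrsim\Omega$.

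\textit{Summary and discussion} ---
A one-photon TDI signal can always be explained by a classical target that reacts to the light. Coincidences between two TDI measurements cannot. They give an asymptotically maximal Bell violation for every lattice target with a time-dependent ISF, including infinite-temperature states, for which the symmetry test is blind. Wherever that test is positive, the far-field version reaches the stronger conclusion as well.

The stronger conclusion has a cost. Both photons must be detected, and Eq.~(\ref{main}) is useful where $P_{01}+P_{10}\simeq2\nu^2\tau^2$ is small, so that count rates will be low. The universal test also needs site resolution, which suggests atoms in optical lattices or tweezers as a first application. At x-ray energies, where phase control of TDI pathways is available~\cite{Heeg}, the far-field version is the natural choice, but it shares the thermal suppression of the original asymmetry. We have not found a far-field test for large targets at infinite temperature, and leave its existence open.

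\clearpage
\onecolumngrid
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\bf\large Supplemental Material}
\end{center}

\section{Derivation of the coincidence amplitudes}

The nonresonant interaction of Ref.~\cite{CE1} involves the target only through its density. If the target does not move while a pulse crosses it, the pulse at time $t_j$ acts in the interaction picture as
\begin{equation}
\label{W}
W_j=\exp\Big[-i\sum_{\mathbf k,\mathbf k'}g_{\mathbf k'\mathbf k}\,\rho_{\mathbf k'-\mathbf k}(t_j)\,a^\dagger_{\mathbf k'j}a_{\mathbf kj}\Big]\,,
\end{equation}
where $a_{\mathbf kj}$ annihilates a photon in time bin $j$ and $g$ is the coupling. $W_j$ conserves the photon number in its bin, and is the identity if the bin is empty. For one photon in bins $1,2$, one in bins $3,4$, and a target state $\ket\psi$,
\begin{equation}
W_4W_3W_2W_1\sum_{j=1,2}\sum_{k=3,4}\alpha_j\beta_k\ket{1_j}\ket{1_k}\ket\psi=\sum_{j,k}\alpha_j\beta_k\,W_kW_j\ket{1_j}\ket{1_k}\ket\psi\,.
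\end{equation}
Projecting the photon of bin $j$ onto the direction with transfer $\p\ne0$ replaces $W_j$ by $-ig\rho_\p(t_j)$, to first order in $g$. This is the one-photon amplitude of Ref.~\cite{CE1}. The reference path contributes a multiple of the identity.

Passive optics realizes any linear map between finitely many modes, up to a common attenuation. The overlap units can therefore form the ports of Eq.~(\ref{ports}), using $n_x\propto\sum_\p e^{i\p\cdot\mathbf r_x}\rho_\p$ with the sum over one Brillouin zone. Summing over pathways gives the state $\sum_{ab}\ket{ab}\,B_bA_a\ket\psi$, up to a common factor. Tracing out the target and averaging over $\ket\psi$, we obtain the unnormalized state of the photons,
\begin{equation}
\label{R}
\bra{ab}R\ket{a'b'}=\av{A_{a'}^\dagger B_{b'}^\dagger B_bA_a}\,.
\end{equation}

\section{Classical simulation of smaller experiments}

\subsection{One photon}
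Let $O_\alpha$ be the operators $\rho_\p(t)$ that the experiment samples. Every count rate has the form $\av{O^\dagger O}$ with $O=u_0+\sum_\alpha u_\alpha O_\alpha$. The covariance matrix is positive semidefinite, and so can be written as
\begin{equation}
\av{O_\alpha^\dagger O_{\alpha'}}-\av{O_\alpha}^*\av{O_{\alpha'}}=\sum_lL^*_{\alpha l}L_{\alpha'l}\,.
\end{equation}
Let $\lambda$ consist of independent, unbiased signs $s_l$. Let the target be a linear scatterer with amplitudes $-ig\,b_\alpha$, where $b_\alpha=\av{O_\alpha}+\sum_lL_{\alpha l}s_l$. These are bounded, so that the scatterer is passive for small $g$. The average of $|u_0+\sum_\alpha u_\alpha b_\alpha|^2$ over the signs equals $\av{O^\dagger O}$. This proves (i).

\subsection{Two and three times}
The argument uses the special role of the first and last members of a chain of measurements, which is also discussed in Ref.~\cite{GA}. Let $\Pi_c$ project onto the configuration $c$ of all site occupations. In the Schr\"odinger picture, Eq.~(\ref{W}) reads $W_j=\sum_c\Pi_c\otimes w_j(c)$, with unitaries $w_j(c)$ on bin $j$. This form holds to all orders in $g$. Let $U$ be the evolution of the target between two pulses, and define maps on the first bin by
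\begin{equation}
\mathcal E_c(\omega)=\Tr_T\big[\Pi_c\,UW_1(\mu\otimes\omega)W_1^\dagger U^\dagger\big]\,,
\end{equation}
where $\Tr_T$ is the trace over the target. These maps are completely positive, and their sum preserves the trace. They therefore describe a measurement with outcome $c$.

For any joint state $\chi$ of target and light, $\Tr_T[\Pi_c\chi\Pi_{c'}]$ vanishes unless $c=c'$. Hence any input state $\omega$ of the two bins leaves as
\begin{equation}
\sum_cw_2(c)\,(\mathcal E_c\otimes\mathrm{id})(\omega)\,w_2(c)^\dagger\,.
\end{equation}
This is a classical target which applies $\mathcal E_c$ to the first pulse, stores $\lambda=c$, and applies $w_2(c)$ to the second pulse. This proves (ii).

If $\mu$ commutes with all $\Pi_c$, then
\begin{equation}
W_1(\mu\otimes\omega)W_1^\dagger=\sum_c\Pi_c\mu\Pi_c\otimes w_1(c)\,\omega\,w_1(c)^\dagger\,.
\end{equation}
A classical target can draw $c$ with probability $\av{\Pi_c}$ and apply $w_1(c)$. For the remaining two pulses it uses the previous construction, with the initial state $U\Pi_c\mu\Pi_cU^\dagger/\av{\Pi_c}$. This proves (iii).

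\section{Bounds for classical targets}

\subsection{Bell inequality}
At the instant at which the target is classical, photon $A$ is in a state that depends on $\lambda$. Photon $B$ has not yet arrived and is independent of $A$. Its later state therefore depends on the past only through $\lambda$, which gives Eq.~(\ref{fact}).

By assumption, $N_A(\lambda)=\sum_oI_A(o|\theta,\lambda)$ is independent of $\theta$, and likewise $N_B(\lambda)$. Put $e_A(\theta,\lambda)=\sum_oo\,I_A/N_A\in[-1,1]$, and similarly for $B$. Each correlation $E$ is the average of $e_Ae_B$ with the same normalized weight, proportional to $qN_AN_B$. Equation~(\ref{chsh}) follows from
\begin{equation}
e_A(1)\,[e_B(1)+e_B(2)]+e_A(2)\,[e_B(1)-e_B(2)]\le2\,.
\end{equation}

\subsection{Far-field inequality}
Let calibrated analyzers select the superpositions $u$ and $v$ of the modes of $A$ and $B$. Then $I_A=u^\dagger\Gamma_\lambda u$ and $I_B=v^\dagger\Gamma'_\lambda v$, where $\Gamma_\lambda$ and $\Gamma'_\lambda$ are positive semidefinite coherence matrices. By varying $u$ and $v$, one measures all elements of
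\begin{equation}
T(\alpha',\beta';\alpha,\beta)=\int d\lambda\,q(\lambda)\,(\Gamma_\lambda)_{\alpha'\alpha}(\Gamma'_\lambda)_{\beta'\beta}\,.
\end{equation}
For any list of mode pairs $(\alpha_l,\beta_l)$, define $M_{ll'}=T(\alpha_l,\beta_{l'};\alpha_{l'},\beta_l)$. This matrix consists of elements of the positive semidefinite matrix $\int d\lambda\,q\,\Gamma_\lambda\otimes\Gamma_\lambda'^{\,T}$, taken in the basis vectors $(\alpha_l,\beta_l)$. Hence $M\ge0$, which is the partial transposition criterion~\cite{Peres}.

According to Eq.~(\ref{R}), a quantum target gives $M_{ll'}=\av{A_l^\dagger B_{l'}^\dagger B_lA_{l'}}$. We take the three pairs
\begin{equation}
(A_l,B_l)=\big(1,\rho_\p(t_3)\big),\quad\big(\rho_{-\p}(t_2),1\big),\quad\big(1,\rho_\p(t_4)\big)\,.
\end{equation}
With $\rho_{-\p}=\rho_\p^\dagger$, the entries are
\begin{align}
M_{11}&=S(\p,t_3,t_3)\,,&M_{22}&=S(-\p,t_2,t_2)\,,&M_{33}&=S(\p,t_4,t_4)\,,\nonumber\\
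M_{21}&=S(-\p,t_2,t_3)\,,&M_{31}&=S(\p,t_3,t_4)\,,&M_{32}&=S(-\p,t_2,t_4)^*\,.
\end{align}
If $M\ge0$, the Cauchy-Schwarz inequality for the vectors $(1,-1,0)$ and $(0,0,1)$ gives
\begin{equation}
|M_{31}-M_{32}|^2\le M_{33}\,(M_{11}+M_{22}-2\,\mathrm{Re}\,M_{21})\,,
\end{equation}
which is Eq.~(\ref{far}).

\section{Calculation of the Bell parameter}

\subsection{Proof of Eq.~(\ref{main})}
From $\dot n=i[H,n]$ and $n^2=n$, we have $\dot nn=\bar n\dot n=iJ$, which gives Eq.~(\ref{path}). Since $\|\ddot n\|=\kappa$, we also have $\|\dot n(s)-\dot n\|\le\kappa|s|$. Differentiating $n^2=n$ twice yields
\begin{equation}
2\dot n^2=\bar n\ddot n\bar n-n\ddot nn\,.
\end{equation}
The right side is block diagonal, with blocks of norm at most $\kappa$. Hence $\|\dot n\|^2\le\kappa/2$.

For $\eta=1$, the four amplitudes are
\begin{align}
K_{00}&=-\int_0^\delta ds\,\dot n(s)\,n\,,\qquad\qquad K_{01}=-\int_\delta^{\delta+\tau}ds\,\dot n(s)\,n\,,\nonumber\\
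K_{10}&=-\int_{-\tau}^0ds\,\bar n\,\dot n(s)+[\bar n(\delta)-\bar n]\,[n(-\tau)-n]\,,\nonumber\\
K_{11}&=[\bar n(\delta+\tau)-\bar n(\delta)]\,[n(-\tau)-n]\,.
\end{align}
With $r=\delta/\tau$, the above estimates give
\begin{align}
\|K_{00}+i\delta J\|&\le\tfrac12r^2\,\kappa\tau^2\,,&\|K_{01}+i\tau J\|&\le(\tfrac12+r)\,\kappa\tau^2\,,\nonumber\\
\|K_{10}+i\tau J\|&\le\tfrac12(1+r)\,\kappa\tau^2\,,&\|K_{11}\|&\le\tfrac12\,\kappa\tau^2\,.
\end{align}

The vector $\Phi=\sum_{ab}\ket{ab}\otimes K_{ab}\sqrt\mu$, with the Hilbert-Schmidt norm on the second factor, is a purification of $R$. Write $\Phi=\Phi_0+\Delta$ with
\begin{equation}
\Phi_0=\big(\ket{01}+\ket{10}\big)\otimes\big(-i\tau J\sqrt\mu\big)\,,\qquad\|\Phi_0\|^2=2\nu^2\tau^2\,.
\end{equation}
For $\xi=\kappa\tau/\nu$ and $r\le1/4$,
\begin{align}
\frac{\|\Delta\|^2}{\nu^2\tau^2}&\le\Big(r+\frac{r^2\xi}2\Big)^2+\xi^2\Big[\Big(\frac12+r\Big)^2+\frac{(1+r)^2}4+\frac14\Big]\nonumber\\
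&\le\Big(r+\frac\xi{32}\Big)^2+\frac{77}{64}\,\xi^2\le\frac54\,(r^2+\xi^2)\,,
\label{Delta}
\end{align}
where the last step uses $2r\xi\le r^2+\xi^2$.

Let $F$ be the fidelity of the normalized photon state with $\ket{\Psi^+}=(\ket{01}+\ket{10})/\sqrt2$. Then $1-F$ is the squared sine of the angle between $\Phi$ and the subspace of vectors $\ket{\Psi^+}\otimes(\cdot)$. This subspace contains $\Phi_0$, so the angle is at most that between the lines spanned by $\Phi$ and $\Phi_0$. The sine of the latter is the distance of $\Phi_0$ from the line through $\Phi$, divided by $\|\Phi_0\|$. Therefore $1-F\le\|\Delta\|^2/\|\Phi_0\|^2$.

For our settings, $\Bell$ is the expectation value of $\sqrt2\,(X\otimes X-Z\otimes Z)$. This operator has the eigenvalue $2\sqrt2$ on $\ket{\Psi^+}$, and its other eigenvalues are $0$, $0$ and $-2\sqrt2$. Thus
\begin{equation}
\label{fid}
\Bell\ge2\sqrt2\,(2F-1)\ge2\sqrt2\,\Big(1-\frac{\|\Delta\|^2}{\nu^2\tau^2}\Big)\,.
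\end{equation}
Together with Eq.~(\ref{Delta}), this proves Eq.~(\ref{main}).

\subsection{Arbitrary delays}
In any state of the photons, $\av{Z\otimes Z}=-(1-\epsilon)/(1+\epsilon)$. One phase shifter in each analyzer makes both $\bra{01}R\ket{10}$ and $\bra{00}R\ket{11}$ nonnegative, so that $\av{X\otimes X}\ge V/(1+\epsilon)$. We keep the settings $Z,X$ for $A$, and use $\pm X\sin\vartheta-Z\cos\vartheta$ for $B$. This gives $\Bell=2\sin\vartheta\,\av{X\otimes X}-2\cos\vartheta\,\av{Z\otimes Z}$. At the optimal angle,
\begin{equation}
\Bell\ge\frac{2\sqrt{(1-\epsilon)^2+V^2}}{1+\epsilon}\,,
\end{equation}
which exceeds 2 if $V^2>4\epsilon$.

For $\delta=0$ we have $K_{00}=0$. The quantities $P_{01}$, $P_{10}$ and $C$ scale as $\eta^2$, and $P_{11}$ as $\eta^4$. Equation~(\ref{long}) follows for $\eta\to0$. Moreover,
\begin{equation}
C/\eta^2=\av{n\,\bar n(\tau)\,\bar n\,n(-\tau)}=\nu^2\tau^2+O(\tau^3)\,.
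\end{equation}
For bounded $H$, this is an entire function of $\tau$. If $\nu>0$, it is not identically zero, and so its zeros are isolated. At any other delay, Eq.~(\ref{crit}) holds for some $\eta>0$ and, by continuity, for sufficiently small $\delta>0$.

\subsection{Multiply occupied sites}
Let $n$ take the values $0,\dots,m$, with spectral projectors
\begin{equation}
Q_\ell=\prod_{\ell''\ne\ell}\frac{n-\ell''}{\ell-\ell''}\,.
\end{equation}
Each of the $m$ factors is the amplitude of one photon which interferes with a reference. We have $\dot n=i\sum_{\ell,\ell'}(\ell-\ell')\,Q_{\ell'}HQ_\ell$. If the ISF depends on time, there are hence a site, a time origin and occupations $\ell\ne\ell'$ for which $J=Q_{\ell'}HQ_\ell$ has $\nu>0$.

We send the $m$ heralds of $Q_\ell$ before $t_1$, and those of $Q_{\ell'}$ after $t_4$, all at times of order $\tau$. In Eq.~(\ref{ports}), we replace $n$ and $\bar n$ by
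\begin{equation}
A=\frac{n-\ell'}{\ell-\ell'}\,,\qquad B=\frac{n-\ell}{\ell'-\ell}\,.
\end{equation}
These satisfy $AQ_\ell=Q_\ell$, $Q_{\ell'}B=Q_{\ell'}$ and $Q_{\ell'}A=BQ_\ell=0$. The amplitude of a pathway is a product of functions of $n$, separated by short evolutions $e^{-iHs}$. We expand it in $H$. The zeroth order vanishes. At first order, $H$ is inserted in one of three places.
\begin{itemize}
\item Before $t_j$: the factors to its left contain $Q_{\ell'}BA=0$.
\item After $t_k$: the factors to its right contain $BAQ_\ell=0$.
\item Between $t_j$ and $t_k$: the contribution is $-i(t_k-t_j)\,Q_{\ell'}BHAQ_\ell=-i(t_k-t_j)\,J$.
\end{itemize}
Thus Eq.~(\ref{path}) holds, and Eq.~(\ref{fid}) gives $\Bell\ge2\sqrt2\,[1-O(\delta^2/\tau^2)-O(\tau^2)]$. The classical bound is unchanged. The early heralds can be included in $I_A$ and the late ones in $I_B$, and their detection does not depend on the settings.

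\section{Calculation for one particle in a double well}

Let $s=\sin(\Omega\tau/2)$ and $c=\cos(\Omega\tau/2)$, so that $U=e^{-iH\tau}=c+is\,(\ket L\bra R+\ket R\bra L)$. With collisions, an operator $O$ evolves over the time $\tau$ into
\begin{equation}
\Lambda(O)=e^{-\gamma\tau}\,UOU^\dagger+\tfrac12\,(1-e^{-\gamma\tau})\,\Tr[O]\,.
\end{equation}
The state $\mu=1/2$ is stationary. The operators in Eq.~(\ref{R}) are time ordered on either side of $\mu$, so that the correlations follow by alternating them with $\Lambda$. For $\delta=0$ and $\eta=1$, we obtain $P_{00}=0$ and
\begin{align}
P_{01}=P_{10}&=\Tr[\bar n\,\Lambda(n\mu n)]=\tfrac14\,[1-e^{-\gamma\tau}\cos(\Omega\tau)]\,,\\
C&=\Tr\big[\bar n\,\Lambda\big(\bar n\,\Lambda(n\mu)\,n\big)\big]=\tfrac12\,(isc\,e^{-\gamma\tau})(-isc\,e^{-\gamma\tau})=\tfrac18\,e^{-2\gamma\tau}\sin^2(\Omega\tau)\,.
\end{align}
This gives Eq.~(\ref{dwV}). For $\gamma=0$, we have $[n(\pm\tau)-n]^2=s^2$, and hence $P_{11}=s^4$. It follows that $\av{X\otimes X}=-\av{Z\otimes Z}=c^2/(1+s^2)$, which gives Eq.~(\ref{dw}).

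With $\sigma=n-\bar n$ and the origin midway between the wells, $\rho_\p=\cos(\p\cdot\mathbf d/2)+i\sigma\sin(\p\cdot\mathbf d/2)$. Equation~(\ref{dwS}) follows from $\av\sigma=0$ and $\Tr[\sigma\Lambda(\mu\sigma)]=e^{-\gamma\tau}\cos(\Omega\tau)$.

Finally, let $\gamma\ge\Omega$. Consider a classical random walk on a ring of four states $k=0,1,2,3$, with forward and backward rates $(\gamma\pm\Omega)/2$, in its uniform stationary state. Place the particle in $L$ for $k=0,1$ and in $R$ for $k=2,3$, so that $\sigma=\mathrm{Re}[(1-i)\,i^k]$. The function $i^k$ is an eigenfunction of the generator, with eigenvalue $-\gamma+i\Omega$. Therefore $\sigma$ has zero mean and the autocorrelation $e^{-\gamma\tau}\cos(\Omega\tau)$. This classical particle has the ISF of Eq.~(\ref{dwS}) at all momenta and delays.

\end{document}
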